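\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dS}{\mathrm d_\Sigma}
\newcommand{\cdS}{\delta_\Sigma}
\newcommand{\gu}{g_{\mathrm u}}
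\newcommand{\cc}{\mathrm c}

\title{Symmetric Hadamard States with the Reeh--Schlieder Property\\[2mm]
\large Maxwell's Theory and Linear Gauge Theories on Globally Hyperbolic Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Maxwell's theory on any smooth globally hyperbolic spacetime has a pure quasi-free Hadamard state whose GNS vector is cyclic for the algebra of every non-empty open set. The state can be chosen invariant under all isometries that preserve a given Cauchy temporal function. The proof combines elliptic unique continuation on an ultrastatic model with a deformation argument that is uniform along the orbits of the group.

In the second part we treat general linear gauge theories with at least one propagating polarisation, without imposing symmetry. We show that the Reeh--Schlieder property is generic among their Hadamard states, quasi-free or not.
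\end{abstract}

\section{Introduction}

In algebraic quantum field theory, one first constructs an algebra of observables and then selects physical states on it. The model for this selection is the Minkowski vacuum. It satisfies the Hadamard condition, it is pure, and it shares the symmetries of the background. It also has the \emph{Reeh--Schlieder property}: the observables of an arbitrarily small open set generate a dense subspace from it.

For Maxwell's theory, Murro and Schmid proved that a quasi-free Hadamard state exists on every globally hyperbolic spacetime, see \cite[Thm.~1.1]{MS} and \cite[Sec.~3.3]{Sch}. We show that the other three properties can be achieved at the same time, the symmetries being those that preserve a time foliation. There are three difficulties.
\begin{itemize}
\item[(i)] The usual proofs of the Reeh--Schlieder property use analyticity or time translations. Deforming the spacetime retains the property only for prescribed regions.
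\item[(ii)] An invariant state cannot be corrected locally. On a homogeneous spacetime, for example, an invariant correction cannot couple high frequencies to low ones.
\item[(iii)] Gauge-invariant test sections satisfy a constraint, so they cannot be localised by cut-off functions.
\end{itemize}

\subsection*{Content, Main Results and Organisation}

The terminology is fixed in Section~\ref{sec:def}. Our main result is the following.

\begin{theorem}[Symmetric Reeh--Schlieder States for Maxwell's Theory]\label{thm:A}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension at least two and $t$ a Cauchy temporal function. Let $\cG$ be the group of all isometries $\gamma$ with $t\circ\gamma=t$. Then Maxwell's theory on $(M,g)$ has a quasi-free Hadamard state that is pure, $\cG$-invariant and Reeh--Schlieder. Its GNS vector is already cyclic for the algebra generated by the field strength in any non-empty open set.
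\end{theorem}

Nothing is assumed about the topology or the geometry at infinity, and $\cG$ need not be compact or amenable. All spatially homogeneous cosmologies are covered. So is every compact group of time-orientation preserving isometries, since such a group leaves some Cauchy temporal function invariant \cite{Mul}. Isometries that move the slices cannot be allowed in general (Remark~\ref{rem:time}).

Without symmetry, the Reeh--Schlieder property is generic in a much larger class of theories. Below, $\cS(\lambda)$ denotes the space of Hadamard states, not necessarily quasi-free, whose truncated correlation functions differ from those of $\lambda$ by smooth kernels. It carries the $C^\infty$-topology, see Section~\ref{sec:space}.

\begin{theorem}[Genericity of the Reeh--Schlieder Property]\label{thm:B}
Let $(E_1,E_2,P,K)$ be a linear gauge theory as in Set-up~\ref{set:gauge} with $\operatorname{rank}E_2>2\operatorname{rank}E_1$, and let $\lambda$ be a Hadamard pseudo-covariance. The Reeh--Schlieder states form a dense $G_\delta$-set in each of the following spaces: $\cS(\lambda)$, the quasi-free states in $\cS(\lambda)$, and the pure quasi-free states in $\cS(\lambda)$.
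\end{theorem}

The rank condition holds for Maxwell and linearised Yang--Mills theory in dimension at least three, for linearised gravity in dimension at least four, and for the coupled systems of \cite[Sec.~2.2]{Sch}. It cannot be dropped (Remark~\ref{rem:sharp}).

Section~\ref{sec:static} studies a space of invariant pure states on an ultrastatic model. Section~\ref{sec:deform} transports them to $(M,g)$ and proves Theorem~\ref{thm:A}, without using the existence theorem of \cite{MS}. Section~\ref{sec:generic} proves Theorem~\ref{thm:B} by an independent method.

\subsection*{Bibliographical Remarks}

The Reeh--Schlieder property is known for ground and thermal states on ultrastatic and stationary spacetimes \cite{Ver,Str}, and for analytic Hadamard states on analytic spacetimes \cite{SVW,GW19}. The closest earlier work on general spacetimes is due to Sanders \cite{San09}. He obtained scalar Hadamard states that are cyclic for a prescribed region. Using the Baire category theorem of Dixmier--Mar\'echal \cite{DM}, he also obtained full Reeh--Schlieder states, which need not be Hadamard. He asked how many Hadamard states are Reeh--Schlieder states. Dappiaggi \cite{Dap} extended the result for a prescribed region to the vector potential.

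Hadamard states for linearised Yang--Mills theory and gravity have been constructed under various hypotheses in \cite{GW15,CMSS} and \cite{Ger,GMW}. By Theorem~\ref{thm:B}, there are Reeh--Schlieder Hadamard states in these cases as well.

We borrow several ideas. Deformation to an ultrastatic spacetime goes back to \cite{FNW}, and its use over a short time to \cite{San09}. The gauge fixing on the model is essentially that of \cite{MS}. Functions of the Laplacian with short range come from \cite{CGT}, and unique continuation by means of an additional elliptic variable from \cite{Ver,JL}.

\subsection*{Conventions and Notations}

Spacetimes are smooth, connected, oriented and time-oriented, with signature $(-,+,\dots,+)$. The pairings $(\cdot,\cdot)$ on $M$ and $\langle\cdot,\cdot\rangle$ on a slice are extended to complex sections \emph{bilinearly}. We write $\square=\dd\delta+\delta\dd$, and $\cN^+$ for the set of null covectors that are positive on future-directed timelike vectors.

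\section{Linear Gauge Theories and Hadamard States}\label{sec:def}

We use the real form of the Hack--Schenkel formalism \cite{HS}, see \cite[Sec.~2.1]{Sch}.

\begin{setup}\label{set:gauge}
Let $E_1,E_2$ be real vector bundles of ranks $r_1,r_2$ over a globally hyperbolic spacetime, with non-degenerate symmetric bundle metrics. Let $P=P^*$ on $E_2$ and $K\colon\Gamma^\infty(E_1)\to\Gamma^\infty(E_2)$ be differential operators with $PK=0$. We assume that $D_1=K^*K$ and $D_2=P+KK^*$ are normally hyperbolic. Maxwell's theory is the case $P=\delta\dd$, $K=\dd$.
\end{setup}

The causal propagators $G_1$ of $D_1$ and $G$ of $D_2$ satisfy $GK=KG_1$ and $K^*G=G_1K^*$. Put
\[
Z=\ker(K^*|_{\Gamma^\infty_\cc}),\qquad \sigma(f,f')=(f,Gf').
\]
The algebra $\cA$ is generated by Hermitian elements $\Phi(f)$, linear in $f\in Z$, subject to $\Phi(Pv)=0$ for $v\in\Gamma^\infty_\cc(E_2)$ and $[\Phi(f),\Phi(f')]=i\sigma(f,f')$. We extend $\Phi$ and $\sigma$ complex linearly to $Z_\C$. For an open set $O$, we let $Z(O)$ be the set of $f\in Z$ supported in $O$, and $\cA(O)$ the subalgebra generated by the corresponding fields.

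\begin{definition}[Hadamard States]
A \emph{Hadamard pseudo-covariance} is a continuous Hermitian operator $\lambda\colon\Gamma_\cc^\infty(E_2)_\C\to\Gamma^\infty(E_2)_\C$ such that:
\begin{itemize}
\item[(H1)] $D_2\lambda=0$, and $K^*\lambda f=0$ for $f\in Z$;
\item[(H2)] $(\bar f,\lambda f)\ge0$ and $(f,\lambda f')-(f',\lambda f)=i\sigma(f,f')$ for $f,f'\in Z_\C$;
\item[(H3)] $\mathrm{WF}'(\lambda)\subset\cN^+\times\cN^+$.
\end{itemize}
The quasi-free state with $\omega(\Phi(f)\Phi(f'))=(f,\lambda f')$ is then called \emph{Hadamard}.
\end{definition}

The commutation relation is imposed on $Z$ only. This is the convention of \cite{GMW}, and it is the form in which the relation holds for the states of \cite{MS,Sch}.

\begin{definition}[Reeh--Schlieder States]
A state $\omega$ is \emph{Reeh--Schlieder} if its GNS vector is cyclic for $\cA(O)$ for every non-empty open $O\subset M$. In other words, $\cA(O)$ is dense in $\cA$ for the seminorm $\|X\|_\omega=\omega(X^*X)^{1/2}$.
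\end{definition}

A quasi-free state has a one-particle Hilbert space, the completion of $Z_\C$ for the form $(\bar f,\lambda f')$. Let $k$ be the canonical map into it. We use two standard facts \cite{Ara,KW}.
\begin{itemize}
\item The state is pure, in the sense that the Weyl operators act irreducibly, if and only if $kZ$ is dense.
\item For a real subspace $W\subset Z$, the GNS vector is cyclic for the polynomials in $\Phi(W)$ if and only if $kW+ikW$ is dense. The same criterion applies to the von Neumann algebra of $W$.
\end{itemize}
By locality, a quasi-free Reeh--Schlieder vector is thus also separating for the von Neumann algebra of any region whose causal complement has an interior point.

\begin{remark}[Complex Fields]
The references \cite{MS,Sch,GMW} use complex fields and pairs $\lambda^\pm$. Such a pair gives the real pseudo-covariance $\frac12(\lambda^++\overline{\lambda^-})$. Conversely, a complex field is a pair of real fields, and $\omega\otimes\omega$ has $\lambda^+=\lambda$ and $\lambda^-=\bar\lambda$. It inherits purity, invariance and the Reeh--Schlieder property. Hence Theorem~\ref{thm:A} contains the existence theorem of \cite{MS,Sch}.
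\end{remark}

\section{Construction of States on Ultrastatic Spacetimes}\label{sec:static}

In this section, $(\Sigma,h)$ is a connected complete Riemannian manifold and $\cG$ is a group of isometries. An operator is called \emph{invariant} if it commutes with $\cG$.

\subsection{A Space of Invariant Pure States}

The Hodge Laplacian $\Delta\ge0$ and its powers are essentially self-adjoint on compactly supported forms \cite{Che}. Let $\fh$ be the $L^2$-closure of the compactly supported coclosed complex $1$-forms, and let $\Pi$ be the orthogonal projection onto it. By the Hodge--Kodaira decomposition, $\fh$ is the sum of $\overline{\cdS\Omega^2_\cc}$ and a closed subspace of $\ker\Delta$. Therefore $\Pi$ commutes with $\Delta$, we have $\dS(1-\Pi)=0$, and $\Delta=\cdS\dS$ on $\fh$.

Put $\ep=\max(1,\sqrt\Delta)$ and $\|A\|_s=\|\ep^sA\|_{L^2}$ for forms of any degree. Let $H^s$, $s\in\R$, be the resulting scale of Hilbert spaces with $H^0=\fh$. The space $\Pi\Omega^1_\cc$ is dense in each $H^s$.

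We call an operator \emph{regularising} if it is bounded from $H^{-m}$ to $H^m$ for every $m$. Such operators have smooth kernels and form a Fr\'echet space. If $x$ is regularising and $1+x$ is invertible on $\fh$, then
\begin{equation}\label{eq:inv}
(1+x)^{-1}-1=-x+x(1+x)^{-1}x
\end{equation}
is regularising and depends continuously on $x$.

Initial data are pairs $u=(A,E)$ in $\cP^s=H^{s+1}\oplus H^s$. The form
\[
\varsigma(u,u')=\langle E,A'\rangle-\langle A,E'\rangle
\]
puts $\cP^s$ and $\cP^{-s-1}$ in duality. We write $\cP=\cP^{-1/2}$ and $\cP^\infty=\bigcap_s\cP^s$.

\begin{definition}
Let $\cX$ be the set of operators $\Theta=\ep+r$, where $r$ is regularising, invariant and symmetric for $\langle\cdot,\cdot\rangle$, such that $\Theta+\bar\Theta\ge c\,\ep$ for some $c>0$. For $\Theta\in\cX$ put
\[
\cL_\Theta=\{(A,i\Theta A)\mid A\in H^{1/2}\}\subset\cP .
\]
\end{definition}

The set $\cX$ contains $\ep$ and is open in an affine Fr\'echet space, so it is a Baire space. The subspace $\cL_\Theta$ is isotropic for $\varsigma$. It is a Hilbert space for the scalar product $i\varsigma(\bar u,u')$, because $i\varsigma(\bar u,u)=\langle\bar A,(\Theta+\bar\Theta)A\rangle$. Moreover $\cP=\cL_\Theta\oplus\overline{\cL_\Theta}$, and the projection onto the first summand is
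\[
c_\Theta(A,E)=(A_+,i\Theta A_+),\qquad A_+=(\Theta+\bar\Theta)^{-1}(\bar\Theta A-iE).
\]
By \eqref{eq:inv}, $c_\Theta-c_\ep$ is regularising.

Let $\cT$ be the group of real, invariant, $\varsigma$-preserving operators $T$ that are bounded with bounded inverse on every $\cP^s$ and for which $[T,c_\ep]$ is regularising. Since $\bar c_\ep=1-c_\ep$, the last condition only requires $(1-c_\ep)Tc_\ep$ to be regularising.

\begin{lemma}[Action of $\cT$]\label{lem:action}
Each $T\in\cT$ induces a homeomorphism $\Theta\mapsto T\cdot\Theta$ of $\cX$ such that $T\cL_\Theta=\cL_{T\cdot\Theta}$.
\end{lemma}

\begin{proof}
Use the coordinates $v_\pm=(\ep^{1/2}A\mp i\ep^{-1/2}E)/\sqrt2$. Then $\cL_\Theta$ is the graph $v_-=zv_+$, where
\[
z=(1-X)(1+X)^{-1},\qquad X=\ep^{-1/2}\Theta\ep^{-1/2}.
\]
By \eqref{eq:inv}, this identifies $\cX$ homeomorphically with the set of invariant symmetric regularising operators $z$ of norm less than $1$ on $\fh$.

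In these coordinates $T=\left(\begin{smallmatrix}p&\bar q\\q&\bar p\end{smallmatrix}\right)$ with $q$ regularising. As $T$ and $T^{-1}$ preserve $\varsigma$, we have $p^*p=1+q^*q$ and $pp^*=1+\bar q\bar q^*$. So $p$ is invertible on every $H^s$, and $\|p^{-1}\bar q\|<1$. The image of the graph of $z$ is the graph of
\[
(q+\bar pz)(1+p^{-1}\bar qz)^{-1}p^{-1}.
\]
This operator is symmetric and of norm less than $1$, because $T$ preserves isotropy and the form $i\varsigma(\bar u,u)=\|v_+\|^2-\|v_-\|^2$. It is invariant, and by \eqref{eq:inv} it is regularising and continuous in $z$. The same applies to $T^{-1}$.
\end{proof}

\subsection{Unique Continuation}

\begin{lemma}\label{lem:ucp}
Let $v$ be a differential form in the domain of $e^{y\sqrt\Delta}$ for all $y>0$. If $v$ vanishes on a ball $B$, then $v=0$.
\end{lemma}

\begin{proof}
The form $w(y)=\Delta^{-1/2}\sinh(y\sqrt\Delta)v$ is smooth and solves the elliptic equation $(-\partial_y^2+\Delta)w=0$, whose principal part is scalar. Its Cauchy data vanish on $\{0\}\times B$. Replacing $w$ by zero for $y<0$ thus gives a solution on $\R\times B$. Aronszajn's theorem \cite{Aro} states that a solution of such a system on a connected set vanishes identically if it vanishes on an open subset. Hence $w=0$ on $(0,\infty)\times B$, and then on $(0,\infty)\times\Sigma$. So $v=\partial_yw(0)=0$.
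\end{proof}

\begin{proposition}[Generic Unique Continuation]\label{prop:dense}
Let $B\subset\Sigma$ be a ball. Let $\cX_B$ be the set of $\Theta\in\cX$ for which $A=0$ is the only $A\in H^{1/2}$ with $\dS A=0$ and $\Theta A=0$ on $B$. Then $\cX_B$ is a dense $G_\delta$-subset of $\cX$.
\end{proposition}

\begin{proof}
By duality, $\Theta\in\cX_B$ if and only if the forms $\cdS b+\Theta\Pi a$, with $a\in\Omega^1_\cc(B)$ and $b\in\Omega^2_\cc(B)$, are dense in the separable space $H^{-1/2}$. This is a countable intersection of open conditions.

For density, let $2\eta$ be the radius of $B$ and let $B'$ be the concentric ball of radius $\eta$. Choose a real, even, smooth function $\psi_0$ equal to $1/|\tau|$ for $|\tau|\ge1$. Its Fourier transform is a Schwartz function away from the origin. Cutting it off, we obtain a real even function $\psi$ such that $\psi-\psi_0$ is Schwartz and $\hat\psi$ is supported in $(-\eta,\eta)$.

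On $\fh$ we set
\[
\theta=\Delta\,\psi(\sqrt\Delta)=\cdS\,\psi(\sqrt\Delta)\,\dS .
\]
Then $\theta-\ep$ is regularising. By finite speed of propagation, $\psi(\sqrt\Delta)$ enlarges supports by at most $\eta$. Hence $\dS A=0$ on $B$ implies $\theta A=0$ on $B'$.

Given $\Theta\in\cX$, the operator $s=\Theta-\theta$ is regularising, symmetric and invariant. With the spectral projections $P_R=1_{[0,R]}(\Delta)$, put
\[
\Theta_R=\theta+P_RsP_R+R^{-1}e^{-\Delta}.
\]
As $R\to\infty$, we have $\Theta_R-\Theta\to0$ in the space of regularising operators. In particular $\Theta_R\in\cX$ for large $R$.

Suppose that $\dS A$ and $\Theta_RA$ vanish on $B$. Then $v=P_RsP_RA+R^{-1}e^{-\Delta}A$ vanishes on $B'$, so $v=0$ by Lemma~\ref{lem:ucp}. Applying $1-P_R$ gives $A=P_RA$. Now Lemma~\ref{lem:ucp} applies to $\dS A$ and shows that $\dS A=0$ everywhere. Hence $\theta A=0$ and $\Theta_RA=v=0$. Since $\Theta_R+\bar\Theta_R\ge c\,\ep$, we conclude that $A=0$. Thus $\Theta_R\in\cX_B$.
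\end{proof}

\section{A Deformation Argument}\label{sec:deform}

We now place ourselves in the setting of Theorem~\ref{thm:A}. Write $M=\R\times\Sigma$ and $g=-\beta^2\dd t^2+h_t$. The group $\cG$ preserves the gradient flow of $t$, so it acts through $\Sigma$ as a closed subgroup of the isometry group of $h_0$. This action is proper and admits smooth invariant partitions of unity \cite{Pal}.

Multiplying $h_0$ by a sufficiently large smooth invariant function, we obtain an invariant complete metric $h$ with $h\ge\beta^{-2}h_t$ for $|t|\le1$. For completeness it suffices that the function exceeds $\varrho^{-2}$, where $\varrho(x)$ is the supremum of the radii $r\le1$ of compact $h_0$-balls about $x$, cf.\ \cite{NO}. We apply Section~\ref{sec:static} to $(\Sigma,h)$ and put
\[
\gu=-\dd t^2+h,\qquad g'=\gu+\zeta_0(t)(g-\gu).
\]
Here $0\le\zeta_0\le1$, with $\zeta_0=0$ for $t\le-1$ and $\zeta_0=1$ for $t\ge-\frac12$. For $t\ge-1$, every $g'$-causal vector is $g$-causal. Hence the slices are Cauchy surfaces for $g'$.

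\subsection{Estimates Uniform along the Orbits}

We call a metric $-N^2\dd t^2+\tilde h_t$ \emph{tame} if it is invariant and equals $\gu$ outside $I\times\cG L$, for some compact $I\subset\R$ and $L\subset\Sigma$. Its speed of light with respect to $h$ is bounded, so the slices are Cauchy surfaces.

In the temporal gauge, Maxwell's equations for a tame metric read $\dot A=\alpha E$, $\dot E=-\cdS\alpha'\dS A$ and $\cdS E=0$. The coefficients $\alpha,\alpha'$ are positive invariant bundle endomorphisms, equal to $1$ outside $I\times\cG L$. Projecting onto $\fh$ does not change the field strength $F$, and gives
\begin{equation}\label{eq:max}
\dot A=\Pi\alpha E,\qquad\dot E=-\cdS\alpha'\dS A,\qquad F=\dd t\wedge\alpha E+\dS A .
\end{equation}

We use the following covering. Fix $x_0\in\Sigma$ and a maximal $1$-separated subset $\{\gamma_ix_0\}$ of its orbit. For any ball $B$ about $x_0$, the translates $\gamma_iB$ have bounded overlap. This follows by comparing volumes with the disjoint balls of radius $\frac12$ about the points $\gamma_ix_0$. If $B$ is large, the translates cover $\cG L$. A local estimate for invariant operators holds on all $\gamma_iB$ with the same constant, and can therefore be squared and summed over $i$.

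For a $2$-form $F$ on $M$, we apply the norms $\|\cdot\|_m$ to its two spatial components and write $\|F\|_{m,t}=\|F(t)\|_m+\|\partial_tF(t)\|_{m-1}$.

\begin{lemma}[Energy Estimates]\label{lem:energy}
For a tame metric, an integer $m\ge1$, and $s,t$ in a compact interval $J$, smooth $2$-forms satisfy
\begin{equation}\label{eq:energy}
\|F\|_{m,t}\le C\Big(\|F\|_{m,s}+\int_J\|\square F(t')\|_{m-1}\,\dd t'\Big).
\end{equation}
The evolution $U(t,s)$ of \eqref{eq:max} is real and invariant, preserves $\varsigma$, and is bounded on every $\cP^r$.
\end{lemma}

\begin{proof}
On a set $\cG L'$ with $L'$ compact, local elliptic regularity compares $\|\cdot\|_m$ with the $\ell^2$-sum of the ordinary Sobolev norms on the balls $\gamma_iB$. In particular, invariant differential operators supported in such a set are bounded for these norms, with the usual loss of derivatives.

Split the data and the source with an invariant cut-off function that is supported in such a set and equals $1$ on a large neighbourhood of $\cG L$. The outer part of the solution does not meet $\cG L$ during $J$, so it is estimated by the spectral theorem. The inner part stays in a set $\cG L''$ with $L''$ compact. For it we sum the usual local energy estimates. This proves \eqref{eq:energy}.

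Given $(A,E)\in\cP^\infty$ at time $s$, solve Maxwell's equations for $F$, read off $E(t)$, and put $A(t)=A+\Pi\int_s^t\alpha E$. This solves \eqref{eq:max}, and $E(t)$ stays in $\fh$. We have $\square F=0$, and $\|F\|_{m,t}$ is equivalent to $\|E(t)\|_m+\|\dS A(t)\|_m$. Since $\|A\|_{m+1}\le C(\|A\|_0+\|\dS A\|_m)$ on $\fh$, the evolution is bounded on $\cP^m$. Differentiation in $t$ shows that it preserves $\varsigma$. Duality gives boundedness on $\cP^{-m-1}$, and interpolation gives the remaining cases.
\end{proof}

We say that a time $s$ is \emph{early} for a tame metric if the metric equals $\gu$ on a neighbourhood of $\{t\le s\}$.

\begin{proposition}[Change of the Deformation]\label{prop:scatter}
Let $g_1,g_2$ be tame metrics, with evolutions $U_1,U_2$, that agree for $t$ near $t_0$. If $s_i$ is early for $g_i$, then $T=U_2(s_2,t_0)U_1(t_0,s_1)$ belongs to $\cT$.
\end{proposition}

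\begin{proof}
By Lemma~\ref{lem:energy}, it remains to show that $(1-c_\ep)Tc_\ep$ is regularising.

\emph{Step 1.} Choose $\eta>0$ such that $g_1=g_2$ for $|t-t_0|<2\eta$ and $g_i=\gu$ for $t<s_i+2\eta$. Take $\rho\in C_\cc^\infty(-\eta,\eta)$ with $\int\hat\rho=1$, and put
\[
q(\tau)=\int_\tau^\infty\hat\rho,\qquad Q=q(-i\partial_t).
\]
Then $Q$ is the convolution in $t$ with a distribution $\varkappa$ supported in $(-\eta,\eta)$, and $t\varkappa(t)$ is smooth. The multiplier $q$ tends rapidly to $1$ at $-\infty$ and to $0$ at $+\infty$.

For the metric $\gu$ and on the spectral subspace $\Delta\ge1$, the parts $c_\ep u$ and $(1-c_\ep)u$ of a solution evolve with $e^{it\sqrt\Delta}$ and $e^{-it\sqrt\Delta}$, respectively. So at the early times $s_i$,
\begin{equation}\label{eq:Q}
(Qu)(s_i)=(1-c_\ep)u(s_i)+\text{a regularising operator applied to }u(s_i).
\end{equation}

\emph{Step 2.} Let $\square$ belong to a tame metric. For a smooth coefficient $a(t,x)$, the commutator $[Q,a]$ acts in $t$ with the kernel $\varkappa(t-t')(a(t',x)-a(t,x))$, which is smooth in $(t,t',x)$. So $[\square,Q]F$ is a sum of integrals over $t'$ of derivatives of $F$ against smooth kernels.

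If $\square F=0$, the wavefront set of $F$ consists of null covectors, and none of them annihilates $\partial_t$. Hence $[\square,Q]F$ is smooth. By the closed graph theorem, each of its Sobolev norms on a compact cylinder is bounded by the $L^2$-norm of $F$ on a larger cylinder.

The commutator vanishes outside $\R\times\cG L$, so we may sum these estimates over the balls $\gamma_iB$. Combining the result with \eqref{eq:energy}, we find for the field strength of a solution $u$ with data in $\cP^\infty$ that
\begin{equation}\label{eq:prop}
\|QF\|_{m,t}\le C\big(\|QF\|_{m,s}+\|u(s)\|_{\cP^1}\big).
\end{equation}

\emph{Step 3.} Let $u=c_\ep u\in\cP^\infty$. Let $F_1$ be the $g_1$-field strength with data $u$ at $s_1$, and $F_2$ the $g_2$-field strength with data $Tu$ at $s_2$. They agree for $|t-t_0|<2\eta$, so $QF_1=QF_2$ near $t_0$.

By \eqref{eq:Q}, $\|QF_1\|_{m,s_1}\le C\|u\|_{\cP^1}$. Applying \eqref{eq:prop} twice gives the same bound for $\|QF_2\|_{m,s_2}$. By \eqref{eq:Q} again, $(1-c_\ep)Tc_\ep$ is bounded from $\cP^1$ to every $\cP^m$.

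The same holds for $(1-c_\ep)T^{-1}c_\ep$, whose transpose with respect to $\varsigma$ is $(1-c_\ep)Tc_\ep$. The latter is therefore also bounded from $\cP^{-m-1}$ to $\cP^{-2}$. By interpolation it is bounded from $\cP^{-m/2}$ to $\cP^{m/2-1}$ for every $m$.
\end{proof}

\subsection{Existence of Symmetric Reeh--Schlieder States}

For $u=(A,E)\in\cP^s$, consider on $\{t<-1\}$ the spatial $1$-form
\[
\cos\big((t+2)\sqrt\Delta\big)A+\Delta^{-1/2}\sin\big((t+2)\sqrt\Delta\big)E .
\]
It solves the wave equation and satisfies the Lorenz condition for $\gu$. Extend it as a solution of the wave equation for $g'$, restrict it to $|t|<\frac12$, and extend it again as a solution for $g$. This gives a distributional $1$-form $\hat u$ on $M$ with $\square\hat u=0$ and $\delta\hat u=0$, which is smooth if $u\in\cP^\infty$. We define a real, equivariant, continuous map $j\colon\Omega^1_\cc(M)\to\cP^\infty$ by
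\[
(f,\hat u)=\varsigma(jf,u)\qquad\text{for all }u.
\]

For $f\in Z$, continue $Gf$ in the same way back to $t=-2$. Let $a$ and $e$ be its spatial potential and its electric field there. They are compactly supported, $\cdS e=0$, and every such pair arises. Green's formula gives
\begin{equation}\label{eq:j}
jf=(\Pi a,e),\qquad\sigma(f,f')=\varsigma(jf,jf')\quad\text{for }f,f'\in Z.
\end{equation}
These are the usual identifications of the phase space with initial data, see \cite[Sec.~2.1 and 3.1]{Sch}.

\begin{proposition}[Invariant Pure Hadamard States]\label{prop:states}
For $\Theta\in\cX$, the operator $\lambda_\Theta f=i\,\widehat{c_\Theta jf}$ is the Hadamard pseudo-covariance of a pure $\cG$-invariant state. Let $O$ be open, and suppose that $u=0$ is the only $u\in\cL_\Theta$ with $\dd\hat u=0$ on $O$. Then the GNS vector is cyclic for the algebra generated by $\Phi(\delta\Omega^2_\cc(O))$.
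\end{proposition}

\begin{proof}
Put $k=c_\Theta j$. Since $\cL_\Theta$ is isotropic,
\[
(\bar f,\lambda_\Theta f')=i\varsigma(\overline{kf},kf').
\]
So $\lambda_\Theta$ is Hermitian and positive. Condition (H1) and invariance hold by construction. For real $f,f'\in Z$ we have $jf=kf+\overline{kf}$, and the commutation relation follows from \eqref{eq:j}.

By \eqref{eq:j} and the definition of $\fh$, the space $jZ$ is dense in the real part of $\cP=H^{1/2}\oplus H^{-1/2}$. The projection $c_\Theta$ maps this real part onto $\cL_\Theta$. Hence $kZ$ is dense, $\cL_\Theta$ is the one-particle space, and the state is pure.

For (H3), perform the same construction for $g'$. The operators $c_\Theta-c_\ep$ and $1_{[0,1)}(\Delta)$ are regularising. So for $t,t'<-1$ the resulting kernel differs by a smooth one from
\[
\Pi\,1_{[1,\infty)}(\Delta)\,\frac{e^{i(t-t')\sqrt\Delta}}{2\sqrt\Delta},
\]
acting on spatial components. This kernel solves the wave equation in both variables, depends on time only through $t-t'$, and has only positive frequencies in $t-t'$. It therefore satisfies (H3). For bisolutions, (H3) propagates from a neighbourhood of a Cauchy surface to the whole spacetime \cite{DH,SV}. We apply this first to $g'$ and then to $g$, since the two kernels agree for $|t|,|t'|<\frac12$.

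Finally, $u\in\cL_\Theta$ is orthogonal to $k\delta\Omega^2_\cc(O)$ if and only if $\dd\hat u=0$ on $O$. This gives the last claim.
\end{proof}

\begin{lemma}[Localisation on the Model]\label{lem:loc}
For every non-empty open $O\subset M$ there are $T\in\cT$ and a ball $B\subset\Sigma$ with the following property. If $u\in\cP$ and $\dd\hat u=0$ on $O$, then $Tu=(A,E)$ satisfies $\dS A=0$ and $E=0$ on $B$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)\in O$. Let $\zeta\in C^\infty_\cc(\R)$, and let $\chi$ be a smooth invariant function on $\Sigma$ supported in some $\cG L$ with $L$ compact, both with values in $[0,1]$. The metrics
\[
g_1=\gu+\zeta\chi\,(g'-\gu),\qquad g_2=\gu+\zeta\chi\,(g-\gu)
\]
are tame and agree for $|t|<\frac12$.

Near $(t_0,x_0)$, the field strength $\dd\hat u$ depends only on $u$ and on the metrics $g'$ and $g$ in a compact set, by global hyperbolicity. We choose $\zeta\chi=1$ near this set. Let $F_2$ be the $g_2$-field strength with data $U_1(0,-2)u$ at time $0$. Then $F_2=\dd\hat u$ on a neighbourhood of $(t_0,x_0)$ that does not depend on $u$. This holds for $u\in\cP^\infty$ by finite speed of propagation, and for $u\in\cP$ by continuity. Choose $r>0$ such that this neighbourhood and $O$ both contain $\{t_0\}\times\overline{B(x_0,2r)}$.

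Next put $g_3=\gu+\zeta_1(t)(g_2-\gu)$, where $0\le\zeta_1\le1$ equals $1$ near $t_0$ and is supported in $(t_0-\eta,t_0+\eta)$. This metric is tame. A vector that is causal for $g_3$ is causal for $\gu$ or for $g_2$. So the speed of light of $g_3$ is bounded by a constant $c$ independent of $\zeta_1$, and we take $\eta<r/c$. With $s$ early for $g_2$, set
\[
T=\big[U_3(t_0-\eta,t_0)U_2(t_0,s)\big]\big[U_2(s,0)U_1(0,-2)\big].
\]
Both factors belong to $\cT$ by Proposition~\ref{prop:scatter}.

The $g_3$-field strength with data $Tu$ at time $t_0-\eta$ agrees with $F_2$ for $t$ near $t_0$. If $\dd\hat u=0$ on $O$, it thus vanishes near $\{t_0\}\times\overline{B(x_0,2r)}$. By finite speed of propagation, it vanishes near $\{t_0-\eta\}\times B(x_0,r)$. So $B=B(x_0,r)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(O_n)$ be a countable base of non-empty open subsets of $M$, and let $T_n,B_n$ be given by Lemma~\ref{lem:loc}. By Lemma~\ref{lem:action} and Proposition~\ref{prop:dense}, each set $T_n^{-1}\cdot\cX_{B_n}$ is a dense $G_\delta$-subset of $\cX$. By Baire's theorem, there is a $\Theta$ that lies in all of them.

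Let $u\in\cL_\Theta$ with $\dd\hat u=0$ on $O_n$. Then $T_nu=(A,i(T_n\cdot\Theta)A)$, where $\dS A$ and $(T_n\cdot\Theta)A$ vanish on $B_n$. Hence $A=0$ and $u=0$. By Proposition~\ref{prop:states}, the state of $\lambda_\Theta$ has all the asserted properties.
\end{proof}

\begin{remark}[Time Translations]\label{rem:time}
On the flat spacetime $\R\times\mathbb T^3$, the spatial means $X$ of $A_1$ and $Y$ of $E_1$ are observables whose commutator is a non-zero multiple of the identity. They evolve as $X(t)=X+tY$. A time-translation invariant state would have $\omega(Y^2)=0$, and hence $\omega([X,Y])=0$. So Theorem~\ref{thm:A} fails for the full isometry group.
\end{remark}

\section{Generic Hadamard States of Linear Gauge Theories}\label{sec:generic}

We now assume the hypotheses of Theorem~\ref{thm:B}, so that $r_2>2r_1$.

\subsection{Local Gauge-Invariant Fields}

For Maxwell's theory, the field strength provides local gauge-invariant fields. For a general theory we obtain such fields by counting dimensions over a ring of differential operators. Fix a Cauchy temporal function $t$ and the corresponding splitting of $M$.

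\begin{lemma}[Fields with Singular Commutator]\label{lem:ore}
Every non-empty open set contains a coordinate domain $U$, with coordinates $y=(t,x)$ adapted to the splitting, with the following property. There are real differential operators $C,C'\colon C^\infty_\cc(U)\to Z(U)$ and a real $\chi\in C^\infty_\cc(U)$ such that the bidistribution $\sigma(C\chi\,\cdot\,,C'\chi\,\cdot\,)$ is not smooth.
\end{lemma}

\begin{proof}
\emph{Step 1.} Work in a coordinate box over which $E_1$ and $E_2$ are trivialised. By Zorn's lemma, there is a maximal family $\mathcal U$ of non-empty open subsets of the box that is closed under finite intersections. Let $\mathbb F$ be the direct limit of the rings $C^\infty(U,\R)$, $U\in\mathcal U$.

We claim that $\mathbb F$ is a field. For $\phi\in C^\infty(U,\R)$, the set $\{\phi\ne0\}$ and the interior of $\{\phi=0\}$ have dense union in $U$. If neither belonged to $\mathcal U$, then by maximality some member of $\mathcal U$ inside $U$ would miss both, which is impossible. So $\phi$ is invertible or zero in $\mathbb F$.

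The ring $\mathcal R=\mathbb F[\partial_{x^1},\dots,\partial_{x^n}]$ of spatial differential operators is a Noetherian domain, since its associated graded ring is a polynomial ring. Hence it is an Ore domain and has a skew field of fractions $\mathbb D$ \cite{GoWa}. The formal transposition $b\mapsto b^{\mathsf T}$ extends to an anti-automorphism of $\mathbb D$.

\emph{Step 2.} Write $\rho u=(u,\partial_tu)$. Eliminating $\partial_t^2$ repeatedly by means of $D_1$, we get
\[
\rho K=\kappa\rho+ND_1,
\]
where $\kappa$ is a $2r_2\times2r_1$ matrix over $\mathcal R$ and $N$ is a differential operator.

Let $b$ be a row over $\mathcal R$ with $b\kappa=0$. Then $B=b\rho-bNK^*$ satisfies $BK=0$ on some $U\in\mathcal U$. So the operator $C$ defined by $(C\phi,u)=\int\phi\,Bu\,\dd t\,\dd x$ maps $C^\infty_\cc(U)$ to $Z(U)$. Let $b',C'$ be a second such pair. We have $K^*GC'=0$, and $b\rho GK=b\kappa\rho G_1=0$ on $U$. Therefore the terms containing $N$ do not contribute to $\sigma(C\phi,C'\phi')$.

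In our trivialisation, Duhamel's formula writes the kernel of $G$ with respect to $\dd t\,\dd x$ as a smooth family $\Gamma(t,s)$ of operators on spatial test functions. It satisfies $\Gamma(t,t)=0$, and $\partial_t\Gamma(t,s)|_{s=t}=m$ is an invertible matrix function. Consequently,
\begin{equation}\label{eq:comm}
\sigma(C\phi,C'\phi')=\iint\Big\langle\phi(t),\;b(t)
\begin{pmatrix}\Gamma&\partial_s\Gamma\\\partial_t\Gamma&\partial_t\partial_s\Gamma\end{pmatrix}
b'(s)^{\mathsf T}\phi'(s)\Big\rangle\,\dd t\,\dd s .
\end{equation}
At $s=t$, the matrix in the middle equals $J=\left(\begin{smallmatrix}0&-m\\m&*\end{smallmatrix}\right)$. The entry $*$ is a matrix over $\mathcal R$, as one sees from the equation $D_2\Gamma=0$. So $J$ is invertible over $\mathcal R$.

\emph{Step 3.} The sesquilinear form $bJb'^{\mathsf T}$ on the space of rows $\mathbb D^{2r_2}$ is non-degenerate. It therefore cannot vanish identically on a subspace of dimension greater than $r_2$. The solutions of $b\kappa=0$ form a subspace of dimension at least $2r_2-2r_1>r_2$. After clearing denominators, we obtain rows $b,b'$ over $\mathcal R$ with
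\[
b\kappa=b'\kappa=0,\qquad bJb'^{\mathsf T}\ne0 .
\]
Shrinking $U\in\mathcal U$, we may assume that some coefficient of $bJb'^{\mathsf T}$ vanishes nowhere on $U$.

Let $p\in U$. If the bidistribution \eqref{eq:comm} were smooth near $(p,p)$, then setting $s=t$ would show that the non-zero differential operator $bJb'^{\mathsf T}$ has a smooth kernel there. This is absurd. We take $\chi=1$ near $p$.
\end{proof}

\subsection{The Space of Hadamard States}\label{sec:space}

Consider the real symmetric smooth sections of $E_2^{\boxtimes m}$ over $M^m$ that are annihilated by $D_2$ and $K^*$ in each variable. Let $\mathcal F_m$ be the quotient of this Fr\'echet space by the closed subspace of sections vanishing on $Z^{\otimes m}$. Each $w=(w_m)\in\prod_{m\ge1}\mathcal F_m$ defines a linear functional $\omega$ on $\cA$ through the formal power series
\[
\omega\big(e^{\Phi(f)}\big)=\exp\Big(\tfrac12(f,\lambda f)+\sum_{m\ge1}\tfrac1{m!}\,w_m(f,\dots,f)\Big),\qquad f\in Z .
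\]

We let $\cS(\lambda)$ be the set of those functionals that are states. For the scalar field, these are all the Hadamard states \cite{San10}. Since $\omega(X)$ is continuous in $w$ for each $X\in\cA$, the set $\cS(\lambda)$ is closed, and hence completely metrisable. The correlation functions of its elements are restrictions of distributions. The quasi-free states form the closed subset where $w_m=0$ for $m\neq2$, and have the Hadamard pseudo-covariances $\lambda+w_2$.

Fix a countable set $Z_0\subset Z$ such that, for every open $O$, each element of $Z(O)$ is a limit in $\Gamma^\infty_\cc(O)$ of a sequence in $Z_0$. It exists because the elements of $Z$ supported in a fixed compact set form a separable Fr\'echet space. A quasi-free state is pure if and only if
\[
\inf_{f'\in Z}\|\Phi(f+if')\|_\omega=0\qquad\text{for all }f\in Z_0 .
\]
This is a $G_\delta$-condition. So all three spaces in Theorem~\ref{thm:B} are Baire spaces.

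For $v\in Z$, the transvection $S_vf=f+\sigma(f,v)v$ preserves $\sigma$ and induces an automorphism $\alpha_v$ of $\cA$. Its transpose maps a smooth section $u$ to $u+(v,u)Gv$. With $\mu=\operatorname{Re}\lambda$, it changes the symmetrised two-point function of $\lambda$ by the kernel
\[
Gv\otimes\mu v+\mu v\otimes Gv+(v,\mu v)\,Gv\otimes Gv .
\]
By (H1), the smooth sections $Gv$ and $\mu v$ lie in $\ker D_2\cap\ker K^*$. Hence $\omega\mapsto\omega\circ\alpha_v$ is a homeomorphism of each of the three spaces. Moreover, $\omega\circ\alpha_v$ is continuous in $v$ as long as the support of $v$ stays in a compact set.

\begin{lemma}[Approximate Local Annihilators]\label{lem:ann}
For every non-empty open $O$ there are $\nu_j\to\infty$ and $f_j\in Z_\C$, supported in a fixed compact subset of $O$, such that:
\begin{itemize}
\item[(i)] $i\sigma(f_j,\bar f_j)=1$, and each $C^m$-norm of $f_j$ grows at most polynomially in $\nu_j$;
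\item[(ii)] for all $\omega\in\cS(\lambda)$ and $v\in Z$, both $\|\Phi(f_j)\|_\omega$ and $\sigma(f_j,v)$ are $O(\nu_j^{-\infty})$.
\end{itemize}
\end{lemma}

\begin{proof}
With $C,C',\chi$ as in Lemma~\ref{lem:ore}, put $f_\xi=C(\chi e^{i\xi\cdot y})$ and $q(\xi)=(\bar f_\xi,\lambda f_\xi)\ge0$. Define $f'_\xi$ and $q'$ likewise from $C'$. By (H3), both $q$ and $q'$ decrease rapidly in the half-space $\xi_0\le0$. By (H2) and the Cauchy--Schwarz inequality,
\[
|\sigma(f_\xi,f'_{\xi'})|\le\sqrt{q(-\xi)q'(\xi')}+\sqrt{q(\xi)q'(-\xi')} .
\]
If $q$ and $q'$ decreased rapidly in all directions, the bidistribution in Lemma~\ref{lem:ore} would thus be smooth.

So for one of them, say $q$, there are $N$ and $\xi_j$ with $\nu_j=|\xi_j|\to\infty$ and $q(-\xi_j)\ge\nu_j^{-N}$. For large $j$ the time component of $\xi_j$ must be negative, whence $q(\xi_j)=O(\nu_j^{-\infty})$. Therefore
\[
n_j=i\sigma(f_{\xi_j},\bar f_{\xi_j})=q(-\xi_j)-q(\xi_j)\ge\tfrac12\nu_j^{-N}
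\]
for large $j$, and $f_j=n_j^{-1/2}f_{\xi_j}$ satisfies (i). For (ii), note that
\[
\|\Phi(f_j)\|_\omega^2=q(\xi_j)/n_j+w_2(\bar f_j,f_j)+|w_1(f_j)|^2,\qquad\sigma(f_j,v)=(f_j,Gv).
\]
The pairing of $f_{\xi_j}$ with a smooth section decreases rapidly, which concludes the proof.
\end{proof}

\subsection{Genericity of the Reeh--Schlieder Property}

The next proposition couples an approximate annihilator weakly to a prescribed field. The annihilator, suitably amplified, then acts on the state like that field.

\begin{proposition}\label{prop:couple}
Let $\omega\in\cS(\lambda)$ and $v\in Z$, and let $O$ be open and non-empty. There are $a_j\in Z(O)$ and $u_j\in Z(O)_\C$ such that $\omega_j=\omega\circ\alpha_{v+a_j}\circ\alpha_v^{-1}$ converges to $\omega$ and
\[
\|Y\Phi(u_j-v)\|_{\omega_j}\to0\qquad\text{for every monomial }Y\in\cA .
\]
\end{proposition}

\begin{proof}
Take $f_j$ from Lemma~\ref{lem:ann}, and put
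\[
e_j=\|\Phi(f_j)\|_\omega+|\sigma(f_j,v)|+e^{-\nu_j},\qquad
a_j=e_j^{1/4}(f_j+\bar f_j),\qquad u_j=i\,e_j^{-1/4}f_j .
\]
Since $e_j=O(\nu_j^{-\infty})$, we have $a_j\to0$ in $\Gamma^\infty_\cc$, and hence $\omega_j\to\omega$. Furthermore, $\sigma(u_j,a_j)=1$ and $\sigma(u_j,v)\to0$.

Let $T_j=S_{v+a_j}S_v^{-1}$ and $\kappa_j=\sigma(a_j,v)\to0$. A direct computation gives
\[
T_jf=f+(x+\kappa_jy)\,v+(x+y+\kappa_jy)\,a_j,\qquad x=\sigma(f,a_j),\quad y=\sigma(f,v).
\]
So $T_jf\to f$ for fixed $f$, and $T_ju_j-u_j\to v$. Thus $T_j(u_j-v)=u_j+z_j$, where $z_j\to0$ in $\Gamma^\infty_\cc$.

Let $Y_j$ be the monomial obtained by applying $T_j$ to the arguments of $Y$. Its arguments converge in $\Gamma^\infty_\cc$, and
\[
\|Y\Phi(u_j-v)\|_{\omega_j}\le\|Y_j\Phi(u_j)\|_\omega+\|Y_j\Phi(z_j)\|_\omega .
\]
The last term tends to zero because the correlation functions are distributions. For the same reason, $\|Y_j^*Y_j\Phi(f_j)\|_\omega=O(\nu_j^p)$ for some $p$. The Cauchy--Schwarz inequality then gives
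\[
\|Y_j\Phi(u_j)\|^2_\omega\le e_j^{-1/2}\,\|\Phi(f_j)\|_\omega\,\|Y_j^*Y_j\Phi(f_j)\|_\omega=O(e_j^{1/2}\nu_j^p)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix one of the three spaces, and let $O$ range over a countable base of non-empty open sets. Let $\cA_0$ be the algebra generated by $\Phi(Z_0)$, and $\cA_0(O)$ the one generated by $\Phi(Z_0\cap Z(O))$. By continuity of the correlation functions, $\cA_0$ is dense in $\cA$ for every $\|\cdot\|_\omega$.

A state is thus Reeh--Schlieder if and only if $\inf_{B\in\cA(O)}\|X-B\|_\omega=0$ for all $O$ and all monomials $X$ in $\Phi(Z_0)$. This is a $G_\delta$-condition.

For density, take $O$, an element $v\in Z_0$, an integer $n\ge1$ and a finite set $\mathcal Y$ of monomials in $\Phi(Z_0)$. Consider the set of states $\omega$ for which there is $u\in Z(O)_\C$ with
\begin{equation}\label{eq:open}
\|Y\Phi(u-v)\|_\omega<1/n\qquad\text{for all }Y\in\mathcal Y .
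\end{equation}
This set is open, and it is dense by Proposition~\ref{prop:couple}. There are countably many such sets, so their intersection is dense. Let $\omega$ belong to it. By continuity, the real and imaginary parts of $u$ in \eqref{eq:open} can be chosen in $Z_0\cap Z(O)$.

Let $\mathcal C$ be the closure of $\cA_0(O)$ in $\cA_0$ for the seminorms $X\mapsto\|YX\|_\omega$, $Y\in\cA_0$. It is a linear subspace, stable under left multiplication by $\cA_0(O)$. We show by induction on the degree that $\mathcal C$ contains all monomials in $\Phi(Z_0)$.

It contains $1$. Suppose that it contains those of degree at most $m$, and let $X$ have degree $m$. For $u$ as above,
\[
X\Phi(u)=\Phi(u)X+[X,\Phi(u)]\in\mathcal C,
\]
because the commutator has lower degree. By \eqref{eq:open}, applied to the monomials $YX$, the element $X\Phi(v)$ is a limit of such elements. This completes the induction. Hence $\mathcal C=\cA_0$, and $\omega$ is Reeh--Schlieder.
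\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
(i) The quasi-free states that are not Reeh--Schlieder are also dense among the quasi-free states in $\cS(\lambda)$. By Lemma~\ref{lem:ore}, there is $f\in Z$ with $\sigma(f,\cdot)\ne0$ and with support so small that $Gf$ vanishes on a non-empty open set $O$. Add a small positive multiple of $Gf\otimes Gf$ to the pseudo-covariance. Then $\sigma(\cdot,f)$ is a non-zero bounded functional on the one-particle space that vanishes on $kZ(O)$.

(ii) Theorem~\ref{thm:B} can fail when $r_2=2r_1$. For Maxwell's theory on $\R\times\mathbb S^1$, the phase space is two-dimensional, and a small disc contributes only the line spanned by the electric field. The mixed quasi-free states form a non-empty open set of quasi-free states. They have a two-dimensional one-particle space, so none of them is Reeh--Schlieder.
\end{remark}

\section*{Summary and Outlook}

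On every globally hyperbolic spacetime, Maxwell's theory has a Hadamard state that is pure, Reeh--Schlieder, and invariant under the symmetries of a given time foliation. For general linear gauge theories with $r_2>2r_1$, every quasi-free Hadamard state is a limit of Reeh--Schlieder Hadamard states.

The second result presupposes a Hadamard state and does not control symmetries. Our proof of the first uses the Hodge decomposition and the freedom to deform the metric. We have not obtained a symmetric version for linearised gravity, where the background cannot be deformed freely.

\begin{thebibliography}{99}\small
\bibitem{Ara} H.~Araki. A lattice of von Neumann algebras associated with the quantum theory of a free Bose field. \emph{J. Math. Phys.} 4, 1963.
\bibitem{Aro} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36, 1957.
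\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17, 1982.
\bibitem{Che} P.~R.~Chernoff. Essential self-adjointness of powers of generators of hyperbolic equations. \emph{J. Funct. Anal.} 12, 1973.
\bibitem{CMSS} B.~Costeri, S.~Murro, G.~Schmid and R.~D.~Singh. Hadamard states for Yang-Mills theory linearised around flat connections on globally hyperbolic spacetimes. arXiv:2611.36171.
\bibitem{Dap} C.~Dappiaggi. Remarks on the Reeh-Schlieder property for higher spin free fields on curved spacetimes. \emph{Rev. Math. Phys.} 23, 2011.
\bibitem{DM} J.~Dixmier and O.~Mar\'echal. Vecteurs totalisateurs d'une alg\`ebre de von Neumann. \emph{Commun. Math. Phys.} 22, 1971.
\bibitem{DH} J.~J.~Duistermaat and L.~H\"ormander. Fourier integral operators II. \emph{Acta Math.} 128, 1972.
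\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald. Singularity structure of the two-point function in quantum field theory in curved spacetime II. \emph{Ann. Phys.} 136, 1981.
\bibitem{Ger} C.~G\'erard. Hadamard states for linearized gravity on spacetimes with compact Cauchy surfaces. Preprint, 2023.
\bibitem{GMW} C.~G\'erard, M.~Molodyk and M.~Wrochna. Hadamard states for linearized gravity on asymptotically flat spacetimes. arXiv:2610.31214.
\bibitem{GW15} C.~G\'erard and M.~Wrochna. Hadamard states for the linearized Yang-Mills equation on curved spacetime. \emph{Commun. Math. Phys.} 337, 2015.
\bibitem{GW19} C.~G\'erard and M.~Wrochna. Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces. \emph{Commun. Math. Phys.} 366, 2019.
\bibitem{GoWa} K.~R.~Goodearl and R.~B.~Warfield. \emph{An Introduction to Noncommutative Noetherian Rings}. Cambridge University Press, 2nd ed., 2004.
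\bibitem{HS} T.-P.~Hack and A.~Schenkel. Linear bosonic and fermionic quantum gauge theories on curved spacetimes. \emph{Gen. Relativ. Gravit.} 45, 2013.
\bibitem{JL} D.~Jerison and G.~Lebeau. Nodal sets of sums of eigenfunctions. In \emph{Harmonic Analysis and Partial Differential Equations}, University of Chicago Press, 1999.
\bibitem{KW} B.~S.~Kay and R.~M.~Wald. Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon. \emph{Phys. Rep.} 207, 1991.
\bibitem{Mul} O.~M\"uller. A note on invariant temporal functions. \emph{Lett. Math. Phys.} 106, 2016.
\bibitem{MS} S.~Murro and G.~Schmid. The quantization of Maxwell theory in the Cauchy radiation gauge: Hodge decomposition and Hadamard states. \emph{J. London Math. Soc.} 110, e70020, 2024.
\bibitem{NO} K.~Nomizu and H.~Ozeki. The existence of complete Riemannian metrics. \emph{Proc. Amer. Math. Soc.} 12, 1961.
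\bibitem{Pal} R.~S.~Palais. On the existence of slices for actions of non-compact Lie groups. \emph{Ann. of Math.} 73, 1961.
\bibitem{SV} H.~Sahlmann and R.~Verch. Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime. \emph{Rev. Math. Phys.} 13, 2001.
\bibitem{San09} K.~Sanders. On the Reeh-Schlieder property in curved spacetime. \emph{Commun. Math. Phys.} 288, 2009. arXiv:0801.4676.
\bibitem{San10} K.~Sanders. Equivalence of the (generalised) Hadamard and microlocal spectrum condition for (generalised) free fields in curved spacetime. \emph{Commun. Math. Phys.} 295, 2010.
\bibitem{Sch} G.~Schmid. \emph{On the Quantisation of Linear Gauge Theories on Lorentzian Manifolds: Maxwell's Theory via Complete G}\emph{auge Fixing}. PhD thesis, University of Genoa. arXiv:2604.27026.
\bibitem{Str} A.~Strohmaier. The Reeh-Schlieder property for quantum fields on stationary spacetimes. \emph{Commun. Math. Phys.} 215, 2000.
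\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg. Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems. \emph{J. Math. Phys.} 43, 2002.
\bibitem{Ver} R.~Verch. Antilocality and a Reeh-Schlieder theorem on manifolds. \emph{Lett. Math. Phys.} 28, 1993.
\end{thebibliography}

\end{document}
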